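# A short proof of the Hofmann–Mitrea–Mitrea–Morris square function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Hofmann, Mitrea, Mitrea and Morris lists thirteen equivalent conditions for a square function on an Ahlfors–David regular subset of a quasi-metric space. We derive it from three short lemmas: a Schur test, one stopping time, and a tail estimate. One clause of the original statement, the range q < 2 in its last condition, is false, and we give a counterexample. Everything else is proved in full generality. The same lemmas also give the square function estimate on uniformly rectifiable sets directly from the definition.

## 1. Introduction

### 1.1. Setting and statement

We use the setting of [HMMM] and the numbering of its arXiv version. The symbols $\lesssim$ and $\approx$ allow constants that depend on the constants in the hypotheses, but not on any diameter.

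Let $\rho$ be a quasi-distance on $X$. It vanishes exactly on the diagonal, $\rho(y,x)\lesssim\rho(x,y)$, and $\rho(x,y)\le C_\rho\max\{\rho(x,z),\rho(z,y)\}$. Its regularization $\rho_\#$ satisfies $C_\rho^{-2}\rho\le\rho_\#\lesssim\rho$, and some positive power of $\rho_\#$ is a metric [MS, MMMM]. Balls, diameters, Hausdorff measure $\mathcal H^d$, and the distance $\delta_F$ to a set $F$ refer to $\rho_\#$. A measure on $F$ is *$d$-regular* if $B(x,r)$ has measure $\approx\min(r,\operatorname{diam}F)^d$ for all $x\in F$ and $r>0$.

Fix $0<d<m$, an $m$-regular Borel measure $\mu$ on $X$, a closed set $E\subset X$, and a $d$-regular, Borel regular measure $\sigma$ on $E$. Put $\delta=\delta_E$ and $D=\operatorname{diam}E\in(0,\infty]$. Let $\theta$ be a real Borel kernel on $X\times X$ minus the diagonal such that, for some $\alpha,\upsilon>0$,
$$|\theta(x,y)|\lesssim\rho(x,y)^{-d-\upsilon},\qquad|\theta(x,y)-\theta(x,y')|\lesssim\frac{\rho(y,y')^\alpha}{\rho(x,y)^{d+\upsilon+\alpha}}\quad\text{if }\rho(y,y')\le\tfrac12\rho(x,y).$$
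On $X\setminus E$ define
$$k_x(y)=\delta(x)^\upsilon\theta(x,y),\quad Tf(x)=\int k_xf\,d\sigma,\quad d\nu=\delta^{d-m}d\mu,\quad\mathcal E(f;Z)=\int_{Z\setminus E}|Tf|^2d\nu.$$
Thus $T=\delta^\upsilon\Theta$ in the notation of [HMMM]. For $z\in E$ and $\kappa>0$ put
$$\Gamma_\kappa(z)=\{x:\rho_\#(x,z)<(1+\kappa)\delta(x)\},\qquad A_qf(z)=\Big(\int_{\Gamma_\kappa(z)}|Tf|^q\,\delta^{-m}d\mu\Big)^{1/q}.$$

**Cubes.** Fix a system of dyadic cubes on $E$. The cubes of generation $k$ have side $\ell(Q)=\tau^k$, are disjoint, and cover $E$ up to a null set. The generations are nested, and if $D<\infty$ the first has side $\approx D$. Moreover $E\cap B(z_Q,c\ell(Q))\subset Q\subset B(z_Q,C\ell(Q))$ for some $z_Q\in E$, and for some $\vartheta>0$,
$$\sigma\{y\in Q:\delta_{E\setminus Q}(y)\le t\ell(Q)\}\lesssim t^\vartheta\sigma(Q)\qquad(t>0).\tag{1.1}$$
Such systems exist, with constants controlled by the regularity constants [C]. The theorem is stated with $\tau=1/2$, but our lemmas allow any fixed $\tau\in(0,1)$. We write $R\le Q$ if $R$ is $Q$ or a descendant of $Q$, and $\langle f\rangle_Q$ for the average of $f$ over $Q$.

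**Tents.** Cover $X\setminus E$ by countably many Whitney balls $J=B(x_J,r_J)$ with $2r_J\le\delta(x_J)<\Lambda r_J$, and fix $C_*\ge4C_\rho^4\Lambda$. Let $U_Q$ be the union of those $J$ with $C_*^{-1}\le\ell(Q)/r_J\le C_*$ and $\operatorname{dist}_\rho(J,Q)\le\ell(Q)$. The tent over $Q$ is $\widehat Q=\bigcup_{R\subset Q}U_R$. Both $Q$ and $\widehat Q$ lie in a ball $B_Q=B(z_Q,C\ell(Q))$.

**Hardy spaces** [CW]. For $p>1$, $H^p=L^p(\sigma)$. For $p\le1$, an atom is a function $a$ supported in a ball $B$ centred on $E$, with $|a|\le\sigma(B)^{-1/p}$ and $\int a\,d\sigma=0$. If $D<\infty$, the constant $\sigma(E)^{-1/p}$ is also an atom. The space $H^p$ consists of the sums $\sum\lambda_ja_j$, with quasi-norm $\inf\|\lambda\|_{\ell^p}$. The sums converge in $L^1$ if $p=1$, and as functionals on the Hölder functions of order $d(1/p-1)$ if $p<1$.

**Theorem 1** ([HMMM, Theorem 1.1]). *Let $\gamma=\min\{\alpha,1/\log_2C_\rho\}$. The following are equivalent. Here $Q$ runs over all cubes, and $B$ over all balls centred on $E$.*

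1. $\mathcal E(f;X)\lesssim\|f\|_2^2$ for all $f\in L^2$.
2. $\mathcal E(1;\widehat Q)\lesssim\sigma(Q)$.
3. $\mathcal E(f;\widehat Q)\lesssim\|f\|_\infty^2\sigma(Q)$ for all $f\in L^\infty$.
4. $\mathcal E(1;B)\lesssim\sigma(B)$.
5. $\mathcal E(b;\widehat Q)\lesssim\sigma(Q)$ for some para-accretive $b$. This means that $b\in L^\infty$ and each $Q$ contains a cube $Q'$ with $\ell(Q')\gtrsim\ell(Q)$ and $|\langle b\rangle_{Q'}|\gtrsim1$.
6. $\mathcal E(f;B)\lesssim\|f\|_\infty^2\sigma(B)$ for all $f\in L^\infty$.
7. For each $Q$ there are a function $b_Q$ and a cube $Q'\subset Q$ with $\ell(Q')\gtrsim\ell(Q)$, $|\langle b_Q\rangle_{Q'}|\gtrsim1$ and $\|b_Q\|_2^2+\mathcal E(b_Q;\widehat Q)\lesssim\sigma(Q)$.
8. For each $B=B(z,r)$ with $r\le D$ there is $b_B$ supported in $B$ with $|\int b_B\,d\sigma|\gtrsim\sigma(B)$ and $\|b_B\|_2^2+\mathcal E(b_B;B(z,2C_\rho r))\lesssim\sigma(B)$.
9. For each $B$ of radius $r\le D$ there is a closed $F\subset X$ with $\sigma(F\cap B)\gtrsim r^d$ such that $(F,\mathcal H^d|_F)$ is $d$-regular and satisfies (1), with uniform constants.
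10. $E$ has $(BP)^k$ for some, equivalently every, $k\ge1$. Here $(BP)^1$ is (9), and $(BP)^{k+1}$ is (9) with "satisfies (1)" replaced by "has $(BP)^k$".
11. For some $p,\kappa\in(0,\infty)$, $\sigma\{A_2f>\lambda\}\lesssim\lambda^{-p}\|f\|_p^p$ for all $f\in L^p$ and $\lambda>0$.
12. For each $p\in(\frac d{d+\gamma},\infty)$, $T$ extends to $H^p$ and $\|A_2f\|_p\lesssim\|f\|_{H^p}$.
13. For each such $p$ and each $q\in[2,\infty)$, $\|A_qf\|_p\lesssim\|f\|_{H^p}$.

Functions may be complex valued. In (12) and (13) the aperture $\kappa$ is arbitrary.

**A correction.** The arXiv version of [HMMM] states (13) for all $q\in(1,\infty)$ and justifies it as a rewriting of (12), which covers only $q=2$. We prove it for all $q\ge2$. Section 6 shows that (1) does not imply it for any $q<2$.

The principal application in [HMMM] is the following.

**Theorem 2** ([HMMM, Corollary 5.7]). *Let $E\subset\mathbb R^{n+1}$ be uniformly rectifiable. That is, $E$ is closed, $\sigma=\mathcal H^n|_E$ is $n$-regular, and for all $z\in E$ and $r\le D$ there is a map $\phi$ from an $n$-dimensional ball of radius $r$, with Lipschitz constant $\lesssim1$, whose image meets $E\cap B(z,r)$ in measure $\gtrsim r^n$. Let $K\in C^2(\mathbb R^{n+1}\setminus\{0\})$ be real, odd and homogeneous of degree $-n$. Then (1), and hence (1)–(13), hold for each kernel $\partial_jK(x-y)$.*

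### 1.2. Previous work and what is new

In the upper half-space, the $T1$ theorem for square functions is due to Christ and Journé [CJ] and is implicit in [CM]. The local $Tb$ theorem comes from the solution of the Kato problem [AHLMT], following Christ's theorem for singular integrals [C].

To my knowledge, [HMMM] contains the only proof of all of Theorem 1. For subsets of Euclidean space there are local $Tb$ theorems with weaker hypotheses, by Grau de la Herrán and Mourgoglou [GM] and by Martikainen, Mourgoglou and Vuorinen [MMV]. The latter allows weak-type testing and non-doubling measures. It uses random cubes, suppression and a good-$\lambda$ inequality.

The contribution here is the proof, together with the correct range in (13).

| Step | In [HMMM] | Here |
|---|---|---|
| Orthogonality | Approximate identities, Cotlar's lemma, a Calderón reproducing formula, estimates for pairs of scales | Two estimates for one seminorm (Lemma 1) |
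| Local $Tb$ and weak type | Two separate arguments, one with Whitney decompositions and a change of aperture | One stopping time (Lemma 2) |
| Localization and big pieces | Separate geometric estimates | One tail estimate (Lemma 3) |
| Large $p$ | Tent spaces, change of aperture, a good-$\lambda$ inequality | Lemma 3 again |
| Extension to $H^p$ | A density argument and a refined atomic decomposition | Pairing with $k_x$ |

The main observation is that the Schur test for the relevant Gram matrix factors through a fractional Sobolev seminorm. No comparison of scales is then needed.

The shortest earlier proof of Theorem 2 that I know is that of Martikainen and Mourgoglou [MM], which covers more kernels. It relies on the $T1$ theorem of [HMMM] and on Tolsa's theorem on $\alpha$-numbers [T]. The original proof relies on the Azzam–Schul theorem [AS]. Section 7 uses none of these.

We use no lemma of [HMMM]. Besides the facts quoted in §1.1, Theorem 1 needs only the following textbook results:

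- the maximal theorem, Lebesgue differentiation and the dyadic Calderón–Zygmund decomposition;
- the Riesz–Thorin and Marcinkiewicz interpolation theorems;
- the comparability of a $d$-regular measure with $\mathcal H^d$ [H, Chapter 8].

## 2. Preliminaries

**Reduction to a metric.** Let $|x-y|=\rho_\#(x,y)^\beta$ be a metric. Raise all lengths, and the numbers $\tau$ and $1+\kappa$, to the power $\beta$. Divide $d,m,\upsilon,\alpha,\vartheta$ by $\beta$. This changes neither $T,\nu,A_q,H^p$ nor the ratio $d/(d+\alpha)$. From now on we use this metric. The factor $2C_\rho$ in (8) becomes a number $L>1$.

For $x\notin E$ and $y,z\in E$ we have
$$|k_x(y)|\lesssim\frac{\delta(x)^\upsilon}{|x-y|^{d+\upsilon}},\qquad|k_x(y)-k_x(z)|\lesssim\frac{\delta(x)^\upsilon|y-z|^\alpha}{|x-y|^{d+\upsilon+\alpha}}\quad\text{if }|x-y|\le|x-z|.\tag{2.1}$$
The second bound is the Hölder condition when $|y-z|\le c|x-y|$, and follows from the first otherwise.

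**Elementary integrals.** Summing over dyadic annuli gives, for $r,s>0$,
$$\int_{|x-y|<r}|x-y|^{s-d}d\sigma(y)\lesssim r^s,\qquad\int_{|x-y|\ge r}|x-y|^{-s-d}d\sigma(y)\lesssim r^{-s}.\tag{2.2}$$
The same holds with $(\mu,m)$ in place of $(\sigma,d)$. For $x\in E$ it holds with $|f|d\sigma$ in place of $d\sigma$, at the cost of a factor
$$Mf(x)=\sup_{r>0}r^{-d}\int_{B(x,r)}|f|\,d\sigma.$$
By (2.1) and (2.2), $\|k_x\|_1\lesssim1$. Hence $|Tf|\lesssim\|f\|_\infty$.

If $x\in\Gamma_\kappa(z)$ and $y\in E$, then $\delta(x)\approx|x-z|$ and $|x-y|\approx|x-z|+|y-z|$. Splitting at $|x-z|=|y-z|$ and using (2.2), we get
$$\int_{\Gamma_\kappa(z)}\frac{\delta(x)^{a-m}}{|x-y|^{b}}\,d\mu(x)\lesssim|y-z|^{a-b}\qquad(0<a<b).\tag{2.3}$$

**Whitney partitions.** By this we mean disjoint Borel sets $W_Q$, possibly empty, whose union $W$ contains $\{0<\delta<cD\}$, and such that
$$\delta(x)\approx|x-z|\approx\ell(Q)\qquad(x\in W_Q,\ z\in Q).$$
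Then $\nu(W_Q)\lesssim\sigma(Q)$. For some $\kappa$ we have $W_Q\subset\Gamma_\kappa(z)$ whenever $z\in Q$, and so
$$\sum_{Q\ni z}\frac1{\sigma(Q)}\int_{W_Q}g\,d\nu\lesssim\int_{\Gamma_\kappa(z)}g\,\delta^{-m}d\mu\qquad(g\ge0).\tag{2.4}$$

We need two such partitions. It suffices to find covers, since a countable cover can be made disjoint. Note that each generation of cubes has dense union in $E$.

(a) *The aperture $\kappa$ in (2.4) can be prescribed.* For small $\varepsilon=\varepsilon(\kappa)$, use the sets
$$\{x:\tau\varepsilon\delta(x)<\ell(Q)\le\varepsilon\delta(x),\ \delta_Q(x)<(1+\varepsilon)\delta(x)\}.$$

(b) *We can instead arrange $W_Q\subset U_Q$.* Since $\delta\approx r_J$ on $J$, the sets $U_Q$ have the required size and position. To check that they cover, return briefly to the original units. If $J$ meets $\{\delta<cD\}$ with $c$ small, some generation has side in $[C_\rho^2\Lambda r_J,2C_\rho^2\Lambda r_J)$. Some cube $Q$ of that generation meets $B(x_J,\Lambda r_J)$. Then $\operatorname{dist}_\rho(J,Q)\le C_\rho^2\Lambda r_J\le\ell(Q)$, so $J\subset U_Q$.

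## 3. Three lemmas

Fix a Whitney partition. Following Coifman and Meyer [CM], define
$$Vf(x)=Tf(x)-T1(x)\langle f\rangle_Q\qquad(x\in W_Q).$$

**Lemma 1 (orthogonality).** *For any measurable kernel $k_x(y)$ satisfying (2.1), $\int_W|Vf|^2d\nu\lesssim\|f\|_2^2$.*

*Proof.* The kernel of $V$ is $v_x=k_x-T1(x)1_Q/\sigma(Q)$. Fix $0<\varepsilon<\min(\alpha,\upsilon,\vartheta)$ and put
$$[g]=\iint\frac{|g(y)-g(z)|}{|y-z|^{d+\varepsilon}}\,d\sigma(y)\,d\sigma(z).$$
We claim that
$$\int_W|Vg|\,\delta^{-\varepsilon}d\nu\lesssim[g]\qquad\text{and}\qquad[v_x]\lesssim\delta(x)^{-\varepsilon}.\tag{3.1}$$

For $x\in W_Q$,
$$Vg(x)=\frac1{\sigma(Q)}\int_Q\int_Ek_x(y)\big(g(y)-g(z)\big)\,d\sigma(y)\,d\sigma(z).$$
So (2.4) and (2.3) give the first claim:
$$\int_W|Vg|\,\delta^{-\varepsilon}d\nu\lesssim\iint|g(y)-g(z)|\int_{\Gamma_\kappa(z)}\frac{\delta(x)^{\upsilon-\varepsilon-m}}{|x-y|^{d+\upsilon}}\,d\mu(x)\,d\sigma(y)\,d\sigma(z)\lesssim[g].$$

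To estimate $[k_x]$ we may, by symmetry, integrate only over $|x-y|\le|x-z|$. By (2.1) and (2.2),
$$[k_x]\lesssim\int\frac{\delta(x)^\upsilon}{|x-y|^{d+\upsilon}}\int\min\Big(1,\frac{|y-z|}{\delta(x)}\Big)^\alpha\frac{d\sigma(z)}{|y-z|^{d+\varepsilon}}\,d\sigma(y)\lesssim\delta(x)^{-\varepsilon}.$$
By (2.2) and (1.1), $[1_Q]\lesssim\int_Q\delta_{E\setminus Q}^{-\varepsilon}\,d\sigma\lesssim\ell(Q)^{-\varepsilon}\sigma(Q)$. Since $|T1|\lesssim1$, the second claim follows.

Taking $g=\overline{v_{x'}}$ in (3.1) gives
$$\int_W|\langle v_x,v_{x'}\rangle|\,\delta(x)^{-\varepsilon}d\nu(x)\lesssim\delta(x')^{-\varepsilon}.$$
This is Schur's test for $VV^*$. Explicitly, let $h$ be bounded and supported in finitely many $W_Q$. By the arithmetic–geometric mean inequality and symmetry,
$$\Big\|\int h(x)v_x\,d\nu(x)\Big\|_2^2\le\iint|\langle v_x,v_{x'}\rangle|\,|h(x')|^2\frac{\delta(x')^\varepsilon}{\delta(x)^\varepsilon}\,d\nu(x)\,d\nu(x')\lesssim\int|h|^2d\nu.$$
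Duality finishes the proof. ∎

The next lemma combines the stopping time of the local $Tb$ theorem [AHLMT] with that of the John–Nirenberg lemma for Carleson measures [DS, AHLT].

**Lemma 2 (testing).** *Let $p>0$ and $C_0\ge1$. Suppose that for each cube $Q$ there are $Q'\le Q$ with $\ell(Q')\ge\ell(Q)/C_0$ and a function $b$ such that $\langle b\rangle_{Q'}=1$, $\|b\|_2^2\le C_0\sigma(Q')$, and*
$$\sigma\Big\{\sum_{R\le Q'}e_R1_R>\lambda^2\Big\}\le C_0\lambda^{-p}\sigma(Q')\quad(\lambda>0),\qquad\text{where }e_R=\frac{\mathcal E(b;W_R)}{\sigma(R)}.$$
*Then (1) holds.*

*Proof.* Put $c_R=\mathcal E(1;W_R)$, so that $c_R\lesssim\sigma(R)$. We first show that
$$\sum_{R\le Q}c_R\lesssim\sigma(Q).\tag{3.2}$$

Let $\lambda^p=8C_0^2$. Descend from $Q'$ and stop at the first cubes $R$ for which
$$|\langle b\rangle_R|<\tfrac12\qquad\text{or}\qquad\sum_{R\le S\le Q'}e_S>\lambda^2.$$
Let $H$ be the union of the stopping cubes satisfying the first condition. Then
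$$\sigma(Q')=\Big|\int_{Q'}b\,d\sigma\Big|\le\tfrac12\sigma(Q')+\big(C_0\,\sigma(Q')\,\sigma(Q'\setminus H)\big)^{1/2},$$
so $\sigma(Q'\setminus H)\ge\sigma(Q')/(4C_0)$. By hypothesis, the other stopping cubes have total measure at most $\sigma(Q')/(8C_0)$.

Let $\mathcal S$ consist of the stopping cubes, together with the cubes $R\le Q$ of the same generation as $Q'$ other than $Q'$ itself. Since $\sigma(Q')\gtrsim\sigma(Q)$, there is a fixed $\eta>0$ with
$$\sum_{S\in\mathcal S}\sigma(S)\le(1-\eta)\sigma(Q).$$

Consider the cubes $R\le Q$ that satisfy $R\le S$ for no $S\in\mathcal S$. Those with $\ell(R)>\ell(Q')$ occupy boundedly many generations, so their $c_R$ sum to $\lesssim\sigma(Q)$. The others form a family $\mathcal G$ of cubes $R\le Q'$ reached before stopping. For these, $|T1|\le2|Tb|+2|Vb|$ on $W_R$, and $\sum_{\mathcal G}e_R1_R\le\lambda^21_{Q'}$. Lemma 1 gives
$$\sum_{R\in\mathcal G}c_R\lesssim\lambda^2\sigma(Q')+\|b\|_2^2\lesssim\sigma(Q).$$
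Now repeat the construction in each $S\in\mathcal S$, and so on. These cubes belong to later generations than $Q$, so every $R\le Q$ is eventually counted. Summing the series $\sum_j(1-\eta)^j$ proves (3.2).

Next comes Carleson's embedding. Let $f\in L^2$. The cubes with $|\langle f\rangle_R|>t$ lie in $\{CMf>t\}$. Applying (3.2) to the maximal ones shows that their $c_R$ sum to $\lesssim\sigma\{CMf>t\}$. Integrating against $2t\,dt$ gives $\sum_Rc_R|\langle f\rangle_R|^2\lesssim\|f\|_2^2$. With Lemma 1, this yields $\mathcal E(f;W)\lesssim\|f\|_2^2$.

If $D=\infty$ we are done. Otherwise fix $z\in E$. For $x\notin W\cup E$ we have $\delta(x)\approx|x-z|\gtrsim D$ and $|Tf(x)|^2\lesssim\delta(x)^{-2d}D^d\|f\|_2^2$. So (2.2) gives $\mathcal E(f;X\setminus W)\lesssim\|f\|_2^2$. ∎

By Chebyshev's inequality, Lemma 2 applies with $p=2$, after normalizing $b$, if each $Q$ admits $Q'\le Q$ and $b$ with
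$$\ell(Q')\gtrsim\ell(Q),\qquad|\langle b\rangle_{Q'}|\gtrsim1,\qquad\|b\|_2^2+\sum_{R\le Q'}\mathcal E(b;W_R)\lesssim\sigma(Q).\tag{3.3}$$

The last lemma is a variant of the classical Marcinkiewicz integral estimate. Put $s=\min\{\upsilon,(m-d)/2\}$ and
$$Pf(x)=\int\frac{\delta(x)^s}{|x-y|^{d+s}}|f(y)|\,d\sigma(y),$$
so that $|Tf|\lesssim Pf$. We set $\delta_\emptyset=\infty$.

**Lemma 3 (tails).** *If $F\subset X$ is closed, $f$ vanishes off $F$, and $1\le q<\infty$, then*
$$\int_{\{\delta_F>4\delta\}}(Pf)^q\,d\nu\lesssim\int_{E\setminus F}(Mf)^q\,d\sigma.$$

*Proof.* We may assume that $F$ meets $E$, so $\delta_F\le\delta+D$. Let $\delta_F(x)>4\delta(x)>0$. Then $\delta(x)<D$, so $\sigma(B(x,2\delta(x)))\gtrsim\delta(x)^d$.

For $z\in E\cap B(x,2\delta(x))$ we have $|x-z|<\delta_F(x)/2<\delta_F(z)$. Hence $|y-z|\le2|x-y|$ for all $y\in F$, and (2.2) gives
$$Pf(x)\lesssim\Big(\frac{|x-z|}{\delta_F(z)}\Big)^sMf(z).$$
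Raise this to the power $q$, average over $z$, and integrate over $x$. Since $\delta(x)\approx|x-z|$, the left side of the lemma is at most a constant times
$$\int_{E\setminus F}\frac{Mf(z)^q}{\delta_F(z)^{qs}}\int_{|x-z|<\delta_F(z)}|x-z|^{qs-m}\,d\mu(x)\,d\sigma(z).$$
Apply (2.2) once more. ∎

Assume (1). Since $T$ is also bounded on $L^\infty$, interpolation shows that $T:L^q(\sigma)\to L^q(\nu)$ is bounded for $q\ge2$. Splitting $f=f1_F+f1_{E\setminus F}$ and using Lemma 3, we obtain, with no condition on the support of $f$,
$$\int_{\{\delta_F>4\delta\}}|Tf|^q\,d\nu\lesssim\int_{E\setminus F}(Mf)^q\,d\sigma\qquad(F\text{ closed},\ 2\le q<\infty).\tag{3.4}$$

## 4. Conditions (1)–(10), and (11) ⇒ (1)

**(7) ⇒ (1).** Use partition (b). We may assume $Q'\le Q$, since otherwise the two cubes coincide as sets. For $R\le Q'$ we have $W_R\subset\widehat Q$, so (3.3) holds.

**(11) ⇒ (1).** Use partition (a), with $Q'=Q$ and $b=1_Q$. By (2.4), $\sum_Re_R1_R\lesssim(A_2b)^2$. So Lemma 2 applies.

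**(1) ⇒ (6).** If $F=X\setminus5B$, then $B\subset\{\delta_F>4\delta\}$. Apply (3.4).

The implications (6) ⇒ (3) ⇒ (2), (6) ⇒ (4) ⇒ (2) and (2) ⇒ (5) are immediate, because $\widehat Q\subset B_Q$. So is (1) ⇒ (8), with $b_B=1_B$.

**(5) ⇒ (7).** Take $b_Q=b1_{5B_Q}$. Lemma 3 with $F=X\setminus5B_Q$ gives $\mathcal E(b-b_Q;\widehat Q)\lesssim\sigma(Q)$.

**(8) ⇒ (7).** Take $B=B(z_Q,r)$, where $r=c\ell(Q)$ is so small that $B\cap E\subset Q$. Put $b_Q=b_B$, $Q'=Q$ and $F=\overline B$. The hypothesis controls the part of $\widehat Q$ in $LB$. Lemma 3 controls the part where $\delta_F>4\delta$. On the rest, $\delta\ge(L-1)r/4$. That set has $\nu$-measure $\lesssim r^d$, and on it $|Tb_B|\lesssim r^{-d}\|b_B\|_1\lesssim1$.

**(1) ⇒ (9), (10).** Write $\mathcal H^d|_E=h\sigma$, where $h\approx1$. Applying (1) to $hf$ shows that $(E,\mathcal H^d|_E)$ satisfies (1). Take $F=E$ at every level.

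**(9) ⇒ (1).** Given $Q$, apply (9) to $B(z_Q,c\ell(Q))$ to find $F$ with $\sigma(F\cap Q)\gtrsim\sigma(Q)$. Put $b=h1_{F\cap Q}$ and $Q'=Q$. By (3.3), with partition (a), it suffices to prove $\mathcal E(b;X)\lesssim\sigma(Q)$.

A bounded part of $F$ is covered by $O(t^{-d})$ balls of radius $t$, so $\mu(F)=0$. As in [HMMM], we split $X\setminus(E\cup F)$ into three regions.

- Where $\delta/4\le\delta_F\le4\delta$, use condition (1) for $F$ and the function $1_{F\cap Q}$.
- Where $\delta_F>4\delta$, use Lemma 3.
- Where $\delta>4\delta_F$, write
$$(Pb)^2d\nu=\delta(x)^{2s+d-m}\Big(\int_{F\cap Q}\frac{d\mathcal H^d(y)}{|x-y|^{d+s}}\Big)^2d\mu(x).$$
Since $2s+d-m\le0$, replacing $\delta$ by $\delta_F$ can only increase this. Use Lemma 3 with $E$ and $F$ exchanged.

By the maximal theorem on $E$ and on $F$, each region contributes $\lesssim\sigma(Q)$.

**(10) ⇒ (1).** The constant just obtained depends only on the constants in (9), the kernel constants and the regularity constants. So induction on $k$ applies.

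## 5. The $L^p$ and Hardy space estimates

Clearly (13) ⇒ (12) ⇒ (11). It remains to prove (1) ⇒ (13). Fix $q\ge2$ and $\kappa>0$, and write $A=A_q$. We treat every $p>d/(d+\alpha)$, which includes the stated range.

**The case $p=q$.** For $w\ge0$ on $E$, Fubini's theorem gives
$$\int(Af)^qw\,d\sigma=\int|Tf|^q\,\widetilde w\,d\nu,\qquad\widetilde w(x)=\delta(x)^{-d}\int_{B(x,(1+\kappa)\delta(x))}w\,d\sigma.\tag{5.1}$$
Taking $w=1$ yields $\|Af\|_q\lesssim\|f\|_q$.

**The case $p>q$.** We use level sets of $Mw$, in the manner of Chang, Wilson and Wolff [CWW]. There is a constant $C_1$ with $\widetilde w(x)\le C_1Mw(z)$ for all $z\in E\cap B(x,5\delta(x))$. The set $F_t=\{z\in E:C_1Mw(z)\le t\}$ is closed, and $\{\widetilde w>t\}\subset\{\delta_{F_t}>4\delta\}$. By (5.1) and (3.4),
$$\int(Af)^qw\,d\sigma\lesssim\int_0^\infty\!\!\int_{E\setminus F_t}(Mf)^q\,d\sigma\,dt=C_1\int(Mf)^qMw\,d\sigma\lesssim\|f\|_p^q\,\|w\|_{(p/q)'}.$$
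Taking the supremum over $w$ gives $\|Af\|_p\lesssim\|f\|_p$.

**Decay.** Let $a$ have mean zero and be supported in $B(y_0,r)$, where $y_0\in E$. Let $z\in E$ with $|z-y_0|\ge2r$, and let $x\in\Gamma_\kappa(z)$. For $y\in E\cap B(y_0,r)$ we have $|x-y|\approx|x-y_0|$. So (2.1) gives
$$|Ta(x)|\lesssim\|a\|_1r^\alpha\,\delta(x)^\upsilon|x-y_0|^{-d-\upsilon-\alpha}.$$
By (2.3),
$$Aa(z)\lesssim\|a\|_1\,r^\alpha|z-y_0|^{-d-\alpha}.\tag{5.2}$$

**The case $1<p<q$.** By Marcinkiewicz interpolation it suffices to show $\sigma\{Af>\lambda\}\lesssim\|f\|_1/\lambda$. This is trivial if $\lambda\lesssim\|f\|_1/\sigma(E)$.

Otherwise take the dyadic Calderón–Zygmund decomposition $f=g+\sum a_j$ at height $\lambda$. Here $|g|\lesssim\lambda$, each $a_j$ has mean zero and is supported in a cube $Q_j$, and
$$\|g\|_1+\sum\|a_j\|_1+\lambda\sum\sigma(Q_j)\lesssim\|f\|_1.$$
The set $\Omega=\bigcup2B_{Q_j}$ has measure $\lesssim\|f\|_1/\lambda$. The case $p=q$ gives $\|Ag\|_q^q\lesssim\lambda^{q-1}\|f\|_1$. By (5.2) and (2.2), $\int_{E\setminus\Omega}\sum Aa_j\,d\sigma\lesssim\|f\|_1$. Since $Af\le Ag+\sum Aa_j$, Chebyshev's inequality finishes this case.

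**The case $d/(d+\alpha)<p\le1$.** Let $a$ be an atom on $B=B(y_0,r)$. Hölder's inequality gives
$$\int_{2B}(Aa)^p\,d\sigma\lesssim\sigma(2B)^{1-p/q}\|a\|_q^p\lesssim1.$$
This also covers the constant atom. If $E\setminus2B\neq\emptyset$, then $\sigma(B)\approx r^d$ and $\|a\|_1\lesssim r^{d-d/p}$. Since $p(d+\alpha)>d$, (5.2) and (2.2) give $\int_{E\setminus2B}(Aa)^p\,d\sigma\lesssim1$.

By (2.1), each $k_x$ is bounded and Hölder of every order in $(0,\alpha]$. Since $d(1/p-1)<\alpha$, we may define $Tf(x)=\langle f,k_x\rangle$ for $f\in H^p$. This is a linear extension of $T$. Every atomic decomposition $f=\sum\lambda_ja_j$ gives $Tf(x)=\sum\lambda_jTa_j(x)$ for all $x\notin E$. Hence $(Af)^p\le\sum|\lambda_j|^p(Aa_j)^p$, and $\|Af\|_p\lesssim\|f\|_{H^p}$.

This completes the proof of Theorem 1. ∎

## 6. The restriction $q\ge2$ is necessary

Take $X=\mathbb R^2$, $E=\mathbb R\times\{0\}$ and $d=\upsilon=\alpha=1$. Let
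$$\theta(x,y)=\frac{a(|x_2|)}{|x-y|^2},\qquad a(t)=\frac1{\sqrt{\log(1/t)}\,\log\log(1/t)}\quad(0<t<e^{-2}),$$
with $a=0$ elsewhere. The kernel conditions hold because $a$ is bounded. The function $Tf(u,t)$ is $\pi a(|t|)$ times the Poisson integral of $f$ at $(u,|t|)$. Since $\int a^2\,dt/t<\infty$, condition (1) holds.

The function $f=1_{(0,1)}-1_{(-1,0)}$ belongs to every $H^p$ considered here. Its Poisson integral tends to $1$ at each $z\in(0,1)$. So for $q<2$ and small $c=c(z)$,
$$A_qf(z)^q\gtrsim\int_0^ca(t)^q\,\frac{dt}t=\infty.$$
Thus the estimate in (13) fails for every $p$ and every $q<2$.

## 7. Proof of Theorem 2

The proof of Theorem 1 does not depend on this section. Here $d=n$, $m=n+1$ and $\upsilon=\alpha=1$. The function $\theta=\partial_jK$ satisfies
$$|\theta(x)|\lesssim|x|^{-n-1},\qquad|\theta(x)-\theta(x')|\lesssim|x-x'|\min(|x|,|x'|)^{-n-2}.\tag{7.1}$$

Moreover, $\nabla K$ has integral zero over every hyperplane that misses the origin. To see this, rotate so that the hyperplane is $\{(u,t):u\in\mathbb R^n\}$ with $t\ne0$. The $u$-derivatives integrate to zero. Euler's identity gives $t\,\partial_tK=-\operatorname{div}_u(uK)$. The integral of this is $-\int_{S^{n-1}}K(\omega,0)\,d\omega$, which vanishes because $K$ is odd.

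Fix a cube $Q$. We shall verify (3.3) with $Q'=Q$. After a dilation, $\ell(Q)\approx1$ and the hypothesis gives a Lipschitz map $\phi$ with $\sigma(Q\cap\phi(I_0))\gtrsim1$, where $I_0=[0,1)^n$. After a translation, an extension and a cutoff, $\phi$ is compactly supported on $\mathbb R^n$ with $\|\nabla\phi\|_\infty+\|\nabla\phi\|_2\lesssim1$.

Below, $I$ denotes a dyadic subcube of $I_0$, with side $t$ and centre $c_I$. Put $\omega_I(u)=t+|u-c_I|$.

**Step 1: affine approximation.** This is the $L^2$ case of Dorronsoro's estimate [Do]. Let $\widehat{g_t}(\xi)=e^{-|t\xi|^2}$ and define
$$L_{v,t}(u)=\phi(v)+\nabla(g_t*\phi)(v)(u-v),\qquad\Delta_{t,w}(v)=t^{-1}(\phi-L_{v,t})(v+tw).$$
With $a=t|\xi|$,
$$|\widehat{\Delta_{t,w}}(\xi)|=t^{-1}\big|e^{it\xi\cdot w}-1-it\xi\cdot w\,e^{-a^2}\big|\,|\widehat\phi(\xi)|\lesssim(1+|w|)^{3/2}\min(a,1/a)^{1/2}|\xi||\widehat\phi(\xi)|.$$
For $a\le1$ we used $|e^{ir}-1-ir|\lesssim|r|^{3/2}$. Plancherel's theorem gives $\sum_{t\in2^{\mathbb Z}}\|\Delta_{t,w}\|_2^2\lesssim(1+|w|)^3$. By Minkowski's inequality, the function
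$$\beta(v,t)=\int|\Delta_{t,w}(v)|(1+|w|)^{-n-2}dw$$
satisfies $\sum_t\|\beta(\cdot,t)\|_2^2\lesssim1$.

For each $I$, choose $v\in I$ at which $\beta(v,t)^2$ is at most its average over $I$, and put $L_I=L_{v,t}$. These maps are uniformly Lipschitz, and
$$\sum_I\beta_I^2|I|\lesssim1,\qquad\text{where }\beta_I=t\int|\phi-L_I|\,\omega_I^{-n-2}du.\tag{7.2}$$

Call $I$ *$\varepsilon$-flat* if $|\phi-L_I|\le\varepsilon t$ on the closed ball $\overline B(c_I,t/\varepsilon)$. Since $\phi-L_I$ is Lipschitz, any other cube has $\beta_I\gtrsim_\varepsilon1$. Therefore
$$\sum_{I\text{ not }\varepsilon\text{-flat}}|I|\lesssim_\varepsilon1.\tag{7.3}$$

**Step 2: a bi-Lipschitz piece.** We follow Jones [J], with a random choice in place of his coding argument.

Remove from $I_0\cap\phi^{-1}(Q)$ all cubes with $\sigma(\phi(I))\le\eta|I|$. Summing over the maximal ones shows that their union has image of measure at most $\eta$. For a small fixed $\eta$, the remaining set $G_1$ has $|G_1|\gtrsim\sigma(\phi(G_1))\gtrsim1$.

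Suppose $u\ne v$ lie in $G_1$ and $|\phi(u)-\phi(v)|\le\varepsilon|u-v|$. Take the cubes $I\ni u$ and $I'\ni v$ of side $t$, where $\sqrt n\,t\le|u-v|<2\sqrt n\,t$. They are distinct.

If $I$ is $\varepsilon$-flat, then $|L_I(u)-L_I(v)|\le3\varepsilon|u-v|$. So $\phi(I)$ lies within $C\varepsilon t$ of an $(n-1)$-dimensional disc of radius $Ct$. It is then covered by $C\varepsilon^{1-n}$ balls of radius $C\varepsilon t$, and $\sigma(\phi(I))\lesssim\varepsilon|I|$. Fix $\varepsilon$ so small that this contradicts $u\in G_1$. Then neither $I$ nor, by symmetry, $I'$ is $\varepsilon$-flat.

Colour the cube $t(k+I_0)$ by the residue of $k\in\mathbb Z^n$ modulo $4n$. The cubes $I$ and $I'$ above have different colours. For each generation, independently choose one colour uniformly at random. Delete from $G_1$ all non-flat cubes of that generation that have another colour. No pair $u,v$ as above survives.

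A point lying in $N(u)$ non-flat cubes survives with probability $(4n)^{-nN(u)}$, and $\int N\lesssim1$ by (7.3). By Jensen's inequality, the expected surviving measure is $\gtrsim1$. So there is a compact $G\subset I_0$ with
$$|G|\gtrsim1,\qquad F:=\phi(G)\subset Q,\qquad|\phi(u)-\phi(v)|\approx|u-v|\quad(u,v\in G).$$

**Step 3: the test function.** Let $b\,d\sigma$ be the image of $1_G\,du$ under $\phi$. Then $0\le b\lesssim1_F$, $\int_Qb\,d\sigma\gtrsim1$, and
$$Tb(x)=\delta(x)\int_G\theta(x-\phi(u))\,du.$$
By Lemma 3, it remains to prove $\mathcal E(b;Z)\lesssim1$ for $Z=\{0<\delta\le C,\ \delta_F\le4\delta\}$.

The set $Z$ is covered by the sets
$$Z_I=\{x:Ct\le\delta(x)<2Ct,\ \operatorname{dist}(x,\phi(I\cap G))\le4\delta(x)\},$$
where $I$ meets $G$, and $\nu(Z_I)\lesssim|I|$. So it suffices to show, for any choice of points $x_I\in Z_I$, that
$$\sum_I|Tb(x_I)|^2|I|\lesssim1.\tag{7.4}$$
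Since $\delta(x_I)\gtrsim t$ and $\phi$ is bi-Lipschitz on $G$,
$$|x_I-\phi(u)|\ge c_1\omega_I(u)\qquad(u\in G).\tag{7.5}$$

Fix a new, smaller $\varepsilon$. Call $I$ *good* if it is $\varepsilon$-flat and every point of $\overline B(c_I,t/\varepsilon)$ lies within $\varepsilon t$ of $G$.

If the second property fails at a point $u$, consider the ball $B(u,\varepsilon t/2)$. Its points are at distance $\approx_\varepsilon t$ from $G$ and $\lesssim_\varepsilon t$ from $I$. Hence these balls, one for each such $I$, have bounded overlap and lie in a fixed ball. Together with (7.3), this gives $\sum|I|\lesssim1$ over the cubes that meet $G$ and are not good. Since $|Tb|\lesssim1$, these cubes contribute $\lesssim1$ to (7.4).

**Step 4: good cubes.** Let $I$ be good. For small $\varepsilon$, (7.5) gives $|x_I-L_I(u)|\ge\frac12c_1\omega_I(u)$ on $\overline B(c_I,t/\varepsilon)$. Also $|x_I-L_I(c_I)|\lesssim t$. Hence
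$$|L_I(u)-L_I(c_I)|\ge\tfrac14c_1|u-c_I|$$
on the boundary of that ball, and so everywhere, since $L_I$ is affine. It follows that $L_I$ is injective and that $|x_I-L_I(u)|\gtrsim\omega_I(u)$ for all $u\in\mathbb R^n$.

Put $\psi_I(u)=t\,\theta(x_I-L_I(u))$. The cancellation on hyperplanes gives $\int\psi_I=0$. By (7.1) and (7.5),
$$|Tb(x_I)|\lesssim\beta_I+\Big|\int_G\psi_I\,du\Big|.$$

Apply Lemma 1 to $\mathbb R^n\subset\mathbb R^{n+1}$, with $W_I=I\times\{t/2<|x_{n+1}|\le t\}$. Take $k_x=\psi_I$ on $W_I$ for good $I$, and $k_x=0$ elsewhere. This kernel satisfies (2.1) by (7.1), and it has mean zero. Therefore
$$\sum_{I\text{ good}}\Big|\int_G\psi_I\,du\Big|^2|I|\lesssim|G|\le1.$$
With (7.2), this proves (7.4). So (3.3) holds, and Lemma 2 gives (1). ∎
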